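\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\sib}{\overline{\sigma}}

\newtheorem{thme}{Theorem}
\newtheorem*{core}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Non-optimal levels over totally real fields]{Non-optimal levels of reducible mod~$l$ Galois representations over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

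\begin{abstract}
Let $F$ be a totally real field. Given a reducible mod~$l$ Galois representation of~$F$, we determine the prime-to-$l$ levels of all the Hilbert newforms of parallel weight $k\ge3$ and Nebentypus of order prime to~$l$ that give rise to it, provided $l>k+1$ is unramified in~$F$. Apart from local conditions, the only obstruction is the one that comes from Ribet's lemma. The main step is a level-raising theorem, valid for every odd~$l$, every regular weight and every reducible representation that is not a twist of $\mathbf 1\oplus\chi_l$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a totally real number field with absolute Galois group $G_F$, and let $l$ be an odd prime. We fix an isomorphism $\mathbb C\simeq\overline{\q}_l$ and write $\lambda$ for the maximal ideal of $\overline{\mathbb Z}_l$. We denote by $\chi_l$ the mod~$l$ cyclotomic character, by $q_v$ the norm of a finite place $v$ of~$F$, and by $\Frob_v$ an arithmetic Frobenius element.

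Hilbert newforms whose weights are at least~$2$ and of the same parity correspond to regular algebraic cuspidal automorphic representations $\pi$ of $\GL_2$ over~$F$, and we do not distinguish between the two. If $\pi_v$ is unramified, let $t_v$ and $s_v$ be the eigenvalues of the Hecke operators $T_v$ and~$S_v$. Thus $s_v=\varepsilon(v)q_v^{k-2}$ for a form of parallel weight~$k$ and Nebentypus~$\varepsilon$. There is an irreducible $l$-adic representation $\rho_\pi$ of~$G_F$ in which $\Frob_v$ has characteristic polynomial $X^2-t_vX+q_vs_v$ for almost all~$v$ (\cite{Car86b,Tay89}). We write
\[
\rb_\pi:G_F\longrightarrow\GL_2(\overline{\FF}_l)
\]
for its semisimplified reduction, and we say that $\rb_\pi$ \emph{arises from}~$\pi$. Our problem is to find the levels of all the newforms from which a given representation arises.

For irreducible representations of $G_\q$, the answer was given by Diamond and Taylor (\cite{DiTa94}): the local conditions listed by Carayol (\cite{Car89}) are sufficient. For reducible representations a global condition appears. Still over~$\q$, the prime levels of $\mathbf 1\oplus\chi_l^{k-1}$ were found by Mazur for $k=2$ (\cite{Maz77}) and by Billerey and Menares for $k\ge4$ (\cite{BiMe16}, see also \cite{DuFr14,BiMe18}). Ribet and Yoo studied squarefree levels in weight~$2$ (\cite{Yoo19}). In higher weight, Billerey and Menares conjectured a description of all squarefree levels. Cases of this conjecture and of its variants are proved in \cite{Deo,FrRo23,KuMi}.

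Less is known when $F\ne\q$. Martin constructed Eisenstein congruences in parallel weight~$2$ (\cite{Mar17}). The work closest to ours is that of Fretwell and Roberts (\cite{FrRo24}). They treat parallel weight $k\ge3$ and levels that exceed the level of the Eisenstein series by a single prime~$v$. To obtain a newform they need supplementary hypotheses, such as $l\nmid q_v+1$.

Our main theorem deals with every totally real field and every level prime to~$l$. Let $\eta_1,\eta_2$ be primitive narrow ray class characters of~$F$, whose orders and whose conductors $\f_1,\f_2$ are prime to~$l$. Let $\eta$ be the primitive character attached to $\eta_2/\eta_1$, with $\eta(v)=0$ if $\eta$ is ramified at~$v$.

\begin{thme}\label{main}
Let $k\ge2$, and assume that $l>k+1$ is unramified in~$F$ and that $\eta$ has sign $(-1)^k$ at every real place. If $k=2$, assume also that $\eta(v)\ne1$ for all $v\mid l$. Let $\n$ be an ideal prime to~$l$. Then $\overline\eta_1\oplus\overline\eta_2\chi_l^{k-1}$ arises from a newform of parallel weight~$k$, level~$\n$ and Nebentypus $\eta_1\eta_2$ if and only if both of the following conditions hold.
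\begin{enumerate}
\item\label{loc} We have $\n=\f_1\f_2\prod_v v^{e_v}$ with $e_v\ge0$, and each $v$ with $e_v>0$ is of one of the following kinds:
\begin{enumerate}
\item $e_v=1$, $v\nmid\f_1\f_2$ and $(\eta(v)q_v^k-1)(\eta(v)q_v^{k-2}-1)\equiv0\pmod\lambda$;
\item $e_v=1$, $v$ divides exactly one of $\f_1,\f_2$, and $q_v\equiv1\pmod l$;
\item $e_v=2$, $v\nmid\f_1\f_2$ and $q_v\equiv1\pmod l$;
\item $e_v=2$, $v\nmid\f_1\f_2$, $q_v\equiv-1\pmod l$ and $\eta(v)q_v^k\equiv1\pmod\lambda$.
\end{enumerate}
\item\label{glob} We have $\displaystyle L(1-k,\eta)\prod_{v\mid\n}\big(\eta(v)q_v^k-1\big)\equiv0\pmod\lambda$.
\end{enumerate}
\end{thme}

Taking trivial characters and a squarefree level gives the following statement. For $F=\q$ it is Conjecture~3.2 of~\cite{BiMe16}.

\begin{core}
Let $k\ge4$ be even, let $l>k+1$ be unramified in~$F$, and let $\n$ be squarefree and prime to~$l$. Then $\mathbf 1\oplus\chi_l^{k-1}$ arises from a newform of parallel weight~$k$, level~$\n$ and trivial Nebentypus if and only if $l$ divides $(q_v^k-1)(q_v^{k-2}-1)$ for every $v\mid\n$ and also divides the numerator of $\zeta_F(1-k)\prod_{v\mid\n}(q_v^k-1)$.
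\end{core}

Eisenstein series provide a first cusp form. The difficulty is to make it new at many primes at once. This is achieved by our second theorem, in which the weight, the level and the behaviour of~$l$ in~$F$ are unrestricted. In particular the level need not be prime to~$l$.

\begin{thme}\label{raising}
Let $\pi$ be a newform of level~$\n$ such that $\rb_\pi=\nu_1\oplus\nu_2$, where $\nu_2/\nu_1\ne\chi_l^{\pm1}$. Let $v\nmid\n l$, and let $\mu$ be a square root of $s_v$ such that
\[
t_v\equiv(1+q_v)\mu\pmod\lambda .
\]
Then $\rb_\pi$ arises from a newform $\pi'$ of level $\n v$ whose $U_v$-eigenvalue is~$\mu$. It can be chosen with the same weight and central character as~$\pi$, and with the same type as~$\pi$ at every finite place other than~$v$.
\end{thme}

Types are defined in Section~\ref{ss:local}. The hypothesis on $\nu_2/\nu_1$ cannot be dropped: as Ribet observed, $\mathbf 1\oplus\chi_5$ arises over~$\q$ from a weight-$2$ newform of level~$11$, and there is no weight-$2$ newform of level~$22$ and trivial Nebentypus.

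To keep a form new at the primes already dealt with, one transfers it to a quaternion algebra ramified at these primes. This algebra is alternately definite and indefinite. In the definite case we follow the method of Ribet and Taylor (\cite{Rib84,Tay89}). In the indefinite case one needs Ihara's lemma for a Shimura curve. Its proofs by Diamond--Taylor (\cite{DiTa94}) and Manning--Shotton (\cite{MaSh21}) require an irreducible representation, so we argue differently. Using supersingular points, we show that a class violating the lemma at one place violates it at a set of places of positive density. For such sets the congruence subgroup property is a theorem of Prasad and Rapinchuk (\cite{PrRa16}), and it forces the class to vanish.

The link between supersingular points and $S$-arithmetic groups is due to Ihara (\cite{Iha75}). The use of the congruence subgroup property and of supersingular points in level raising goes back to Ribet (\cite{Rib84,Rib89}). Level raising at auxiliary places for reducible representations also appears in the recent modularity lifting theorem of Dotto and Thorne (\cite{DoTh}), which we do not use.

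Section~\ref{s:prelim} contains preliminaries. Theorem~\ref{raising} is proved in Section~\ref{s:raising} and Theorem~\ref{main} in Section~\ref{s:levels}.

\section{Preliminaries on quaternionic modular forms}\label{s:prelim}

In this section and the next, we fix $\rb=\nu_1\oplus\nu_2$ such that the character $\psi=\nu_2/\nu_1$ is different from $\chi_l^{\pm1}$. We let $\OO$ be the ring of integers of a finite extension of~$\q_l$, enlarged when necessary, with uniformizer~$\varpi$ and residue field~$\FF$. We write $\Af$ for the finite adeles of~$F$, $\OO_v$ for the integers of~$F_v$ and $\varpi_v$ for a uniformizer. Galois characters are identified with idele class characters so that $\varpi_v$ corresponds to $\Frob_v$. Finally, $K_0(v^c)$ is the group of matrices $g=\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)\in\GL_2(\OO_v)$ that are upper triangular modulo~$v^c$.

\subsection{Local types}\label{ss:local}
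We say that $\pi_v$ is \emph{of type} $(\chi_1,\chi_2)$ if it is an irreducible principal series whose inducing characters restrict to $\chi_1,\chi_2$ on $\OO_v^\times$. Two discrete series have \emph{the same type} if they are unramified twists of each other. The type determines the conductor, as well as the central character on~$\OO_v^\times$.

The next lemma is a form of Carayol's classification (\cite{Car89}). We write $[\nu]$ for the Teichm\"uller lift of a character~$\nu$.

\begin{lema}\label{local}
Let $\rb_\pi\simeq\rb$ and $v\nmid l$. One of the following holds.
\begin{itemize}
\item[(P)] $\pi_v$ is of type $([\nu_1]\xi_1,[\nu_2]\xi_2)$, where $\xi_1,\xi_2$ have $l$-power order. They are tame, and trivial unless $q_v\equiv1\pmod l$.
\item[(S)] $\pi_v$ is the Steinberg representation twisted by a character equal to $[\nu_1]\xi$ on $\OO_v^\times$, where $\xi$ has $l$-power order. Moreover $\psi=\chi_l^{\pm1}$ on~$G_{F_v}$.
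\item[(C)] $\rho_\pi\otimes[\nu_1]^{-1}$ is, on $G_{F_v}$, irreducible and induced from a character $\theta$ of the unramified quadratic extension, of $l$-power order on inertia. Moreover $q_v\equiv-1\pmod l$ and $\psi=\chi_l$ on~$G_{F_v}$.
\end{itemize}
\end{lema}

\begin{proof}
If $\pi_v$ is not supercuspidal, this is immediate from local-global compatibility. Assume it is supercuspidal. Wild inertia acts through a group of order prime to~$l$, hence by $[\nu_1]\oplus[\nu_2]$. Both characters extend to $G_{F_v}$, so by irreducibility they agree on wild inertia. The twist by $[\nu_1]^{-1}$ is therefore tame. It is then induced from a character $\theta$ of the unramified quadratic extension, and on inertia $\theta^{q_v-1}\ne1$ and $\theta^{q_v^2-1}=1$.

On inertia, $\theta$ and $\theta^{q_v}$ reduce to $1$ and~$\psi$ in some order, so both reductions are trivial. Thus $\theta$ has $l$-power order there and $\psi$ is unramified. Since $l$ is odd, $l\mid q_v+1$. Frobenius has trace zero, so $\psi(\Frob_v)=-1$.
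\end{proof}

\begin{lema}\label{aux}
There are infinitely many places $w\nmid l$ at which $\rb$ is unramified, $q_w\not\equiv1\pmod l$ and $\psi(\Frob_w)\ne q_w^{\pm1}$. Every $\pi$ giving rise to~$\rb$ is unramified at these places.
\end{lema}

\begin{proof}
The characters $\chi_l$, $\psi\chi_l$ and $\psi\chi_l^{-1}$ are non-trivial. Three proper subgroups can cover a group only if they are distinct and of index~$2$. If $\chi_l$ is quadratic, the last two characters coincide. Hence the three kernels do not cover~$G_F$, and Chebotarev's theorem gives the first assertion. The second follows from Lemma~\ref{local}.
\end{proof}

We call such places \emph{auxiliary}.

\subsection{Hecke modules}\label{ss:modules}
Fix a real place $\infty_0$ of~$F$. For a finite set $\Sigma$ of finite places, let $B=B_\Sigma$ be the quaternion algebra whose finite ramified places are those of~$\Sigma$ and which is ramified at all real places except possibly~$\infty_0$. Put $G=B^\times$ and let $G^1$ be the subgroup of elements of reduced norm~$1$.

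Let $U=\prod U_w\subset G(\Af)$ be open and compact, and put $Z_U=F^\times\cap U$. We say that $U$ is \emph{neat} if all the groups $(G(F)\cap gUg^{-1})/Z_U$ are torsion-free. This holds as soon as one $U_w$ is a sufficiently deep principal congruence subgroup. All our levels will be neat. If $B$ is definite, let $X_U$ be the finite set $G(F)\backslash G(\Af)/U$. Otherwise let $X_U$ be the Shimura curve over~$F$ with complex points $G(F)\backslash(\mathbb C-\mathbb R)\times G(\Af)/U$. For $B=M_2(\q)$ this is an open modular curve.

Let $\sigma$ be a finite free $\OO$-module with a continuous action of~$U$, trivial on $Z_U$ and on almost all~$U_w$, and put $\sib=\sigma/\varpi$. These define local systems on~$X_U$. We set
\[
M_U(\sigma)=H^0(X_U,\sigma)\quad\text{or}\quad M_U(\sigma)=H^1(X_{U,\overline F},\sigma)
\]
according as $B$ is definite or not. The operators $T_w$ and $S_w^{\pm1}$, for $w$ outside a finite set, act on this module. Let $\m$ be the maximal ideal attached to~$\rb$ in the abstract $\OO$-algebra they generate. Put
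\[
\Theta_w=T_w^2-(1+q_w)^2S_w .
\]
If $w$ is auxiliary, then $\Theta_w\notin\m$. On the other hand, $\Theta_w$ kills every vector fixed by both $\GL_2(\OO_w)$ and $\SL_2(F_w)$. Indeed, on such a vector $T_w=(1+q_w)h_w$ and $S_w=h_w^2$, where
\[
h_w=\begin{pmatrix}1&0\\0&\varpi_w\end{pmatrix}.
\]

\begin{lema}\label{free}
The $\OO$-module $M_U(\sigma)_\m$ is free and its reduction is $M_U(\sib)_\m$. For $U'\subset U$, the pull-back $M_U(\sib)_\m\to M_{U'}(\sib)$ is injective.
\end{lema}

\begin{proof}
This is clear if $B$ is definite. Otherwise, $G^1(\Af)$ acts trivially on the connected components of the tower of curves. So almost all $\Theta_w$ kill $H^0(X_{U',\overline F},\sib)$. By duality they also kill~$H^2$, since the adjoint of $\Theta_w$ is $S_w^{-2}\Theta_w$. The first assertion now follows from the long exact sequence attached to multiplication by~$\varpi$. For the second we may take $U'$ normal in~$U$. The kernel then lies in $H^1(U/U'Z_U,H^0(X_{U',\overline F},\sib))$, which is killed by almost all~$\Theta_w$.
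\end{proof}

Let $V$ be the algebraic representation of $G(F\otimes\q_l)$ attached to a given weight, and let $\tau=\otimes\tau_w$ be a smooth irreducible representation of~$U$. Take for $\sigma$ a stable lattice in $V\otimes\tau^\vee$. By the Jacquet--Langlands correspondence, the eigensystems in $M_U(\sigma)_\m$ are those of the newforms $\pi$ of this weight that give rise to~$\rb$, are discrete series at~$\Sigma$, and whose transfer to~$G$ contains~$\tau$. We then say that \emph{$\pi$ occurs in} $(U,\tau)$. If some $\pi$ occurs, then $Z_U$ does act trivially on~$\sigma$. The only further eigensystems are those of Eisenstein series, when $B=M_2(\q)$.

Given $\pi$ and a finite place~$w$, we shall use the following \emph{standard pair} $(U_w,\tau_w)$.
\begin{itemize}
\item If $w\in\Sigma$, then $U_w$ is the maximal compact subgroup of $B_w^\times$, and $\tau_w$ is an irreducible constituent of the restriction to $U_w$ of the transfer of~$\pi_w$.
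\item If $\pi_w$ is of type $(\chi_1,\chi_2)$ and $\chi_2/\chi_1$ has conductor $w^c$, then $U_w=K_0(w^c)$ and $\tau_w(g)=\chi_1(\det g)\,(\chi_2/\chi_1)(d)$. The second factor is omitted if $c=0$.
\end{itemize}
A newform contains $\tau_w$ if and only if it has the same type as~$\pi$ at~$w$. In the first case this is Clifford theory. In the second it follows, after twisting by~$\chi_1^{-1}$, from the theory of new vectors: a generic representation has the same conductor as its central character only if it is a principal series with an unramified inducing character.

To ensure neatness, we always replace the standard pair at one auxiliary place by a deep principal congruence subgroup with the trivial representation. By Lemma~\ref{aux}, this does not change the set of newforms that occur.

The following is a version of Carayol's lemma (\cite{Car89}).

\begin{prop}\label{carayol}
Assume that $\pi$ occurs in $(U,\tau)$. Let $\xi$ be a character of~$U$ of $l$-power order, trivial on $Z_U$ and at the places above~$l$. If $B=M_2(\q)$, assume that $U_l=\GL_2(\mathbb Z_l)$, that $\tau_l$ is trivial and that $\psi$ is ramified at~$l$. Then a newform of the same weight occurs in $(U,\tau\otimes\xi)$.
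\end{prop}

\begin{proof}
The lattices $\sigma$ and $\sigma'=\sigma\otimes\xi^{-1}$ have the same reduction. By Lemma~\ref{free}, so do $M_U(\sigma)_\m$ and $M_U(\sigma')_\m$. Hence the latter is non-zero, which suffices unless $B=M_2(\q)$.

In that case, inertia at~$l$ acts on all the Eisenstein classes through one and the same power of the cyclotomic character. But since $\pi$ occurs, the reduction of $M_U(\sigma')_\m$ has two Galois constituents whose ratio is~$\psi$. So $M_U(\sigma')_\m$ does not consist of Eisenstein classes only.
\end{proof}

\section{Level raising for reducible representations}\label{s:raising}

\subsection{Supersingular points}\label{ss:ss}
Let $B=B_\Sigma$ be indefinite, and let $w\notin\Sigma$ be prime to~$l$. Consider levels $U=U^w\GL_2(\OO_w)$ with $U^w$ sufficiently small, and put $U_0(w)=U^wK_0(w)$. Let $\alpha,\beta:X_{U_0(w)}\to X_U$ be the degeneracy maps, so that $\alpha^*$ is the natural pull-back and $\beta^*$ is translation by~$h_w$. Let $G'$ be the multiplicative group of the definite algebra $B_{\Sigma\cup\{w\}}$, and $\Pi_w$ a uniformizer of this algebra at~$w$. We use the following facts (\cite[\S\S9--11]{Car86a} and \cite{Jar99}; for $F=\q$, \cite{DeRa73,Buz97}). They are compatible with the action of $G(\Af^w)=G'(\Af^w)$.
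\begin{itemize}
\item The curve $X_U$ has good reduction $\overline X_U$ at~$w$. The special fibre $\overline X_{U_0(w)}$ is the union of two copies $i_1,i_2$ of $\overline X_U$, crossing transversally at the supersingular points.
\item The maps $\alpha i_1$ and $\beta i_2$ are the identity. Each of $\beta i_1$ and $\alpha i_2$ is the Frobenius map composed with a power of the central element~$\varpi_w$.
\item The supersingular set is the finite set $X_{U'}$ attached to~$G'$, where $U'$ is the product of $U^w$ and the maximal compact subgroup at~$w$. Frobenius acts on it as $\Pi_w^{\pm1}$. Its map to the set of connected components is identified with the reduced norm.
\end{itemize}
All cohomology groups below are geometric. Put
\[
H=\varinjlim_U H^1(X_U,\FF),\qquad H_w=\varinjlim_{U^w}H^1(X_{U^w\GL_2(\OO_w)},\FF),
\]
where the first limit is over all levels. Let $C_w=\varinjlim H^0(X_{U'},\FF)$, let $C_w^0$ be the subspace of functions that factor through the reduced norm, and put $A_w=C_w/C_w^0$. The normalization of the special fibre gives an exact sequence
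\begin{equation}\label{MV}
0\longrightarrow A_w\longrightarrow\varinjlim_{U^w}H^1(\overline X_{U_0(w)},\FF)\xrightarrow{(i_1^*,i_2^*)}H_w\oplus H_w .
\end{equation}

The operators $\Phi=(\beta i_1)^*$ and $\Phi'=(\alpha i_2)^*$ are commuting automorphisms of~$H_w$. Put $\Psi=\Phi\Phi'$. If $\Psi y=y$, then $\alpha^*y-\beta^*\Phi'y$ restricts to zero on both components. By~\eqref{MV} we obtain a map
\[
j_w:\ker(\Psi-1\mid H_w)\longrightarrow A_w,\qquad y\longmapsto\alpha^*y-\beta^*\Phi'y ,
\]
which commutes with $G(\Af^w)$ and with Frobenius. Passing to the generic fibre, we see that
\begin{equation}\label{kerj}
j_w(y)=0\ \Longrightarrow\ \alpha^*y=\beta^*\Phi'y\ \text{ in }\ \varinjlim_{U^w}H^1(X_{U_0(w)},\FF).
\end{equation}

We also record the Eichler--Shimura relation, which holds with any coefficients $\sigma$ trivial at~$w$. We have $T_w=\alpha_*\beta^*=\Phi+q_w\Phi'^{-1}$ and $S_w^{-1}T_w=\beta_*\alpha^*=q_w\Phi^{-1}+\Phi'$. Therefore
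\begin{equation}\label{ES}
S_w^{-1}T_w^2=\Psi+q_w^2\Psi^{-1}+2q_w .
\end{equation}

\begin{lema}\label{noinv}
If $v\notin\Sigma\cup\{w\}$, then $\SL_2(F_v)$ fixes no non-zero element of~$A_w$.
\end{lema}

\begin{proof}
Let $f\in C_w$ have invariant image. Since $\SL_2(F_v)$ acts trivially on $C_w^0$, the map $g\mapsto gf-f$ is a homomorphism $\SL_2(F_v)\to C_w^0$. It is zero because $\SL_2(F_v)$ is perfect. So $f$ is invariant, and by strong approximation it factors through the reduced norm.
\end{proof}

\subsection{Ihara's lemma}
We need the theorem of Prasad and Rapinchuk (\cite{PrRa16}) that the $S$-congruence kernel is trivial when $S$ contains almost all of a generalized arithmetic progression. We state it for~$G^1$. This is an inner form of $\SL_2$, and the Margulis--Platonov conjecture, which their theorem assumes, is known for it (\cite[Ch.~9]{PlRa94}).

\begin{thm}[Prasad--Rapinchuk]\label{PR}
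Let $L/F$ be a finite Galois extension. Let $S$ be a set of finite places, disjoint from~$\Sigma$, containing all but finitely many of the places that split completely in~$L$. Let $K^S$ be an open compact subgroup of $G^1(\Af^S)$. Then every subgroup of finite index of $G^1(F)\cap K^S$ contains $G^1(F)\cap K'$ for some open subgroup $K'$ of~$K^S$.
\end{thm}

\begin{prop}\label{ihara}
Let $B_\Sigma$ be indefinite and $v\notin\Sigma$. Then $\SL_2(F_v)$ fixes no non-zero element of~$H$.
\end{prop}

\begin{proof}
Let $y\in H^1(X_U,\FF)$ have invariant image in~$H$.

\emph{Step 1: invariance at many other places.} The group $\SL_2(F_v)$ is generated by its intersection with $U_v$ and finitely many further elements. The invariance of~$y$ thus amounts to finitely many equalities, which hold at some finite level. Hence the image of~$y$ in $H_w$ is fixed by $\SL_2(F_v)$ for almost all~$w$.

Choose a finite Galois extension $L/F$ such that $G_L$ fixes~$y$ and $L$ contains the class field of $F^\times\backslash\Af^\times/(U\cap\Af^\times)$. For almost every $w$ split in~$L$, both Frobenius and the central element $\varpi_w$ fix~$y$, so that $\Phi y=\Phi'y=y$ in~$H_w$. Then $j_w(y)$ is defined and fixed by $\SL_2(F_v)$. It vanishes by Lemma~\ref{noinv}, and~\eqref{kerj} gives
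\begin{equation}\label{inv}
\alpha^*y=\beta^*y\quad\text{in }\varinjlim_{U^w}H^1(X_{U_0(w)},\FF).
\end{equation}

\emph{Step 2: extension to an $S$-arithmetic group.} For $g\in G(\Af)$, the restriction of~$y$ to the component of $X_U(\mathbb C)$ indexed by~$g$ defines a homomorphism
\[
\varphi_g:G^1(F)\cap gUg^{-1}\longrightarrow\FF .
\]
Each component is indexed by some $g$ with $g_w=1$ for almost all~$w$. Fix such a~$g$. Let $S$ be the set of places $w\notin\Sigma$, prime to~$l$, for which $g_w=1$, $U_w=\GL_2(\OO_w)$ and~\eqref{inv} holds. Write
\[
K=gUg^{-1}\cap G^1(\Af)=K^S\times\prod_{w\in S}\SL_2(\OO_w).
\]
For a finite subset $I$ of~$S$, put $h_I=\prod_{w\in I}h_w$ and $\Gamma_I=G^1(F)\cap h_IKh_I^{-1}$, and let $\varphi_I=\varphi_{gh_I}:\Gamma_I\to\FF$.

Let $w\in S-I$ and $J=I\cup\{w\}$. By~\eqref{inv}, $\varphi_I$ and $\varphi_J$ agree on a subgroup of $\Gamma_I\cap\Gamma_J$ defined by congruence conditions away from~$w$. By strong approximation, their difference extends to a continuous homomorphism on the prime-to-$w$ part of $h_IKh_I^{-1}$. For $x\in S$, the group $\SL_2(\OO_x)$ is generated by unipotent subgroups of pro-order prime to~$l$, so it has no non-zero homomorphism to~$\FF$. Therefore $\varphi_I-\varphi_J$ factors through a continuous homomorphism $K^S\to\FF$.

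Summing along a chain from $\emptyset$ to~$I$, we get a continuous homomorphism $c_I:K^S\to\FF$ such that $\varphi_I-\varphi_\emptyset=c_I$ on $\Gamma_\emptyset\cap\Gamma_I$. Put $\varphi'_I=\varphi_I-c_I$, a homomorphism on~$\Gamma_I$. On $\Gamma_I\cap\Gamma_J$, the difference $\varphi'_I-\varphi'_J$ factors through~$K^S$. It vanishes on the subgroup $\Gamma_\emptyset\cap\Gamma_J$, which is dense in~$K^S$. Hence $\varphi'_I=\varphi'_J$ on $\Gamma_I\cap\Gamma_J$.

For a finite subset $T$ of~$S$, let $\Gamma^T$ be the group of elements of $G^1(F)$ that lie in~$K$ at all finite places outside~$T$. It is dense in $\prod_{w\in T}\SL_2(F_w)$. So it acts on the product of the Bruhat--Tits trees at the places of~$T$ with a cube as strict fundamental domain, and the stabilizers of the vertices of this cube are the $\Gamma_I$ for $I\subset T$. A product of trees is simply connected. Hence $\Gamma^T$ is the direct limit of these groups, amalgamated along the stabilizers of the edges (\cite[Ch.~II.12]{BrHa99}). The $\varphi'_I$ therefore extend uniquely to~$\Gamma^T$. Letting $T$ grow, we extend $\varphi_g=\varphi'_\emptyset$ to a homomorphism $G^1(F)\cap K^S\to\FF$.

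\emph{Step 3: conclusion.} By Step~1, Theorem~\ref{PR} applies to~$S$. So $\varphi_g$ vanishes on $G^1(F)\cap gU_1g^{-1}$ for some open normal subgroup $U_1$ of~$U$. We may take the same $U_1$ for the finitely many components of~$X_U$.

By Chevalley's theorem on units (\cite{Che51}), there is an open normal subgroup $U_2$ of~$U$, contained in~$U_1$, such that every element of~$F^\times$ lying in the reduced norm of~$U_2$ is the square of an element of~$Z_{U_1}$. Then $G(F)\cap gU_2g^{-1}$ is contained in $Z_{U_1}\cdot(G^1(F)\cap gU_1g^{-1})$. Hence $y$ vanishes on every component of~$X_{U_2}$, and its image in~$H$ is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{raising}}
Let $\Sigma$ be the set of finite places at which $\pi$ is a discrete series, and let $B=B_\Sigma$. Let $(U,\tau)$ be made of the standard pairs of~$\pi$, with an auxiliary place different from~$v$, and let $\sigma$ be a corresponding lattice. Write $q=q_v$.

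It is enough to find a newform $\pi'$ giving rise to~$\rb$, with the weight of~$\pi$ and its types away from~$v$, such that $\pi'_v$ is an unramified twist of the Steinberg representation with $U_v$-eigenvalue \emph{congruent} to~$\mu$. Indeed, the ratio of the central characters of $\pi$ and~$\pi'$ is then everywhere unramified and of $l$-power order. As $l$ is odd, it has a square root with the same properties, and after twisting we may assume that the ratio is trivial. The $U_v$-eigenvalue is then a square root of~$s_v$ congruent to~$\mu$, hence equal to~$\mu$.

\subsubsection{The definite case}
Put $N=M_U(\sigma)_\m$ and $N_0=M_{U_0(v)}(\sigma)_\m$. The element $W=\left(\begin{smallmatrix}0&1\\ \varpi_v&0\end{smallmatrix}\right)$ acts on~$N_0$, with $W^2=S_v$. All the eigenvalues of~$S_v$ are congruent to~$\mu^2$. The binomial series thus defines an operator $R$ on $N$ and on~$N_0$, with $R^2=S_v$ and all eigenvalues congruent to~$\mu$.

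The map $N^2\to N_0$, $(f,f')\mapsto f+Wf'$, is injective modulo~$\varpi$. Indeed, suppose $f+Wf'=0$ with $f,f'\in M_U(\sib)_\m$. Then $f$ is fixed by $\GL_2(\OO_v)$ and by its conjugate under~$W$, hence by $\SL_2(F_v)$. By strong approximation, the function $f:G(F)\backslash G(\Af)\to\sib$ is invariant under $G^1(\Af)$. It is therefore killed by almost all~$\Theta_w$, so $f=f'=0$. The same argument applies to the dual of~$N$, which is a direct summand of $M_U(\sigma^\vee)$ on which $\Theta_w$ is invertible for almost all auxiliary~$w$. Taking adjoints, we find that
\[
N_0\longrightarrow N^2,\qquad h\longmapsto(\tr\,h,\ \tr\,W^{-1}h)
\]
is surjective, where $\tr$ is the trace from level $U_0(v)$ to level~$U$.

Let $N_0^-=\ker(W+R)$. The trace maps $N_0^-$ onto~$N$: if $h$ has image $(f,0)$, then $h-RW^{-1}h$ lies in $N_0^-$ and has trace~$f$.

A form unramified at~$v$ contributes equally to the ranks of $N$ and~$N_0^-$. On a form that is Steinberg at~$v$, we have $W=-U_v$. So if the required $\pi'$ does not exist, then $N$ and $N_0^-$ have the same rank. The map
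\[
\iota:N\longrightarrow N_0^-,\qquad f\longmapsto f-R^{-1}Wf,
\]
which is injective modulo~$\varpi$, is then bijective. Hence $\tr\circ\iota=1+q-R^{-1}T_v$ is surjective on~$N$. But $N\ne0$, and all the eigenvalues of this operator are congruent to $1+q-t_v/\mu\equiv0$. This is a contradiction.

\subsubsection{The indefinite case}
We use Section~\ref{ss:ss} with $w=v$. The $\pi$-part of $M_U(\sigma)_\m[1/l]$ is a sum of copies of a twist of~$\rho_\pi$ (\cite{Car86b}). Let $a,b$ be the eigenvalues of geometric Frobenius at~$v$ on it, so that $t_v^2/s_v=q(a+b)^2/ab$. There, $\Psi$ is a scalar multiple of the square of Frobenius, and by~\eqref{ES} each of its eigenvalues is $qa/b$ or~$qb/a$. If its two eigenvalues are equal, then $a^2=b^2$ and these two numbers are equal too. So in all cases both occur.

The congruence $t_v^2\equiv(1+q)^2s_v$ says that $qa/b$ and $qb/a$ reduce to $1$ and~$q^2$ in some order. Reducing a suitable primitive eigenvector of Frobenius, we obtain a non-zero $y\in M_U(\sib)$ which is killed by~$\m$, is an eigenvector of Frobenius and satisfies $\Psi y=y$. If $q\equiv-1\pmod l$, then $a\equiv-b$, and we obtain two such classes, with opposite Frobenius eigenvalues.

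We view $y$ as a $U^v$-invariant element of $H_v\otimes\sib$, and claim that $j_v(y)\ne0$. Otherwise, by~\eqref{kerj}, the image of~$y$ in $H\otimes\sib$ is fixed by $\GL_2(\OO_v)$ and by its conjugate under~$h_v$, hence by $\SL_2(F_v)$. It is then zero by Proposition~\ref{ihara}, contrary to Lemma~\ref{free}.

Next, $j_v(y)$ lies in the image of $M_{U'}(\sib)=(C_v\otimes\sib)^{U^v}$. To see this, lift it to $f\in C_v\otimes\sib$, and choose an auxiliary place~$w$, outside the levels of $f$ and~$U$. For $u\in U^v$, the element $uf-f$ lies in $C_v^0\otimes\sib$, so it is killed by~$\Theta_w$. Hence $\Theta_wf$ is $U^v$-invariant, and its image is a non-zero multiple of~$j_v(y)$.

It follows that $M_{U'}(\sib)_\m\ne0$, and so $M_{U'}(\sigma)_\m\ne0$. This is a space of forms on the definite algebra $B_{\Sigma\cup\{v\}}$. The newforms $\pi'$ occurring in it have the weight of~$\pi$ and its types away from~$v$. At~$v$ they are unramified twists of the Steinberg representation, and their $U_v$-eigenvalue $\mu'$ is the eigenvalue of~$\Pi_v$. Comparing the determinant and the trace of $\rb(\Frob_v)$, we get
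\[
\mu'^2\equiv\mu^2\quad\text{and}\quad(1+q)\mu'\equiv(1+q)\mu\pmod\lambda .
\]
If $q\not\equiv-1\pmod l$, then $\mu'\equiv\mu$. If $q\equiv-1\pmod l$, the two classes~$y$ show that $\Pi_v$ has two opposite eigenvalues on $M_{U'}(\sib)_\m$, because $j_v$ commutes with Frobenius. One of them is the reduction of~$\mu$, and it lifts to an eigenvalue on $M_{U'}(\sigma)_\m$. This proves Theorem~\ref{raising}. \qed

\section{Non-optimal levels of $\overline\eta_1\oplus\overline\eta_2\chi_l^{k-1}$}\label{s:levels}

We now assume the hypotheses of Theorem~\ref{main} and put $\rb=\overline\eta_1\oplus\overline\eta_2\chi_l^{k-1}$, so that $\psi=\overline\eta\chi_l^{k-1}$. This character is totally odd. It is ramified at every place above~$l$, since $\chi_l$ has order $l-1>k$ on inertia there. For the same reason $\psi\ne\chi_l^{-1}$, and $\psi=\chi_l$ would force $k=2$ and $\eta=1$, which is excluded. The previous sections thus apply.

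As $\psi\chi_l\ne1$, the theorem of Deligne and Ribet (\cite{DeRi80}) shows that the following values are $\lambda$-integral and satisfy Kummer's congruences:
\begin{equation}\label{kummer}
L(1-\kappa,\eta)\equiv L(0,[\psi])\pmod\lambda\qquad\text{for }\kappa\ge2,\ \kappa\equiv k\!\!\pmod{l-1}.
\end{equation}

\subsection{Necessary conditions}
Let $\pi$ be a newform of parallel weight~$k$, level~$\n$ and Nebentypus $\eta_1\eta_2$ giving rise to~$\rb$.

Let $v\nmid l$, and let $f_1,f_2,n$ be its exponents in $\f_1,\f_2,\n$. We go through the cases of Lemma~\ref{local}.
\begin{itemize}
\item In case (P), the Nebentypus forces $\xi_2=\xi_1^{-1}$. If $\xi_1=1$, then $n=f_1+f_2$. Otherwise $q_v\equiv1\pmod l$ and $n=\max(f_1,1)+\max(f_2,1)$, so that $e_v=0$ or $v$ is of kind (b) or~(c).
\item In case (S), we have $f_1=f_2$ and $\xi^2=1$, hence $\xi=1$. Then $n=\max(1,2f_1)$, so that $e_v=0$ or $v$ is of kind~(a).
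\item In case (C), we have $f_1=f_2$ and $n=2\max(1,f_1)$, so that $e_v=0$ or $v$ is of kind~(d).
\end{itemize}
This proves~\eqref{loc}.

To prove~\eqref{glob}, assume that $\eta(v)q_v^k\not\equiv1\pmod\lambda$ for all $v\mid\n$. By Ribet's lemma (\cite[Prop.~2.1]{Rib76}), $\rho_\pi$ has a lattice whose reduction is a non-split extension with subrepresentation $\overline\eta_1$ and quotient $\overline\eta_2\chi_l^{k-1}$. It defines a non-zero class $c\in H^1(G_F,\psi^{-1})$. We show that $c$ is unramified at every finite place~$v$. This is clear if $v\nmid\n l$.

Let $v\mid\n$. If $\psi$ is ramified at~$v$, then $H^1(I_v,\psi^{-1})=0$. Otherwise the restriction of~$c$ to~$I_v$ is a Frobenius-equivariant homomorphism $\mathbb Z_l(1)\to\psi^{-1}$. It vanishes because $q_v\psi(\Frob_v)=\overline\eta(v)q_v^k\ne1$.

Let $v\mid l$. At~$v$, the representation $\rho_\pi$ is crystalline with Hodge--Tate weights $0$ and $k-1\le l-3$ (\cite{Ski09}), and its reduction has an unramified constituent. By Fontaine--Laffaille theory (\cite{FoLa82}), the crystalline Frobenius has a unit root, so $\rho_\pi$ is ordinary at~$v$. That is, it has a $G_{F_v}$-stable line on which inertia acts by the $(k-1)$-th power of the cyclotomic character. The reduction of this line differs from the line $\overline\eta_1$, which is unramified at~$v$. Hence $c$ is trivial on~$G_{F_v}$.

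Let $E$ be the CM field cut out by~$\psi$. Its degree over~$F$ is prime to~$l$, so $c$ restricts to a non-zero homomorphism on the class group of~$E$, equivariant for the character~$\psi^{-1}$. Choose a place $w$ of large residue characteristic with $\psi\chi_l(\Frob_w)\ne1$. By the Brumer--Stark theorem of Dasgupta and Kakde (\cite{DaKa23}), the odd part of the class group is killed by the Stickelberger element of $E/F$, formed with the infinite and ramified places and smoothed at~$w$. The value of $[\psi]^{-1}$ on this element is $(1-[\psi](w)q_w)L(0,[\psi])$. So $\lambda$ divides $L(0,[\psi])$, and by~\eqref{kummer} it divides $L(1-k,\eta)$. This proves~\eqref{glob}.

\subsection{A weaker converse statement}
We first construct one cusp form. The method is the usual one, as in \cite{BiMe16,FrRo24}, except that we pass through a large weight.

\begin{prop}\label{first}
Assume~\eqref{glob}. If $\lambda$ divides $L(1-k,\eta)$, put $\ga=(1)$. Otherwise let $\ga=v_0$ be a prime dividing~$\n$ with $\eta(v_0)q_{v_0}^k\equiv1\pmod\lambda$. Then $\mathbf 1\oplus\psi$ arises from a newform of parallel weight~$k$ which is of type $(1,\eta)$ at every finite place not dividing~$\ga$. At~$v_0$, it is unramified or an unramified twist of the Steinberg representation.
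\end{prop}

\begin{proof}
Let $\f$ be the conductor of~$\eta$. It is prime to~$\ga$. Let $\kappa\equiv k\pmod{l-1}$ be at least~$3$, and let $E_\kappa$ be the Eisenstein series of weight~$\kappa$, level~$\f$ and Nebentypus~$\eta$ with eigenvalues $1+\eta(v)q_v^{\kappa-1}$. Put $E'=E_\kappa$ if $\ga=(1)$. Otherwise put $E'=E_\kappa-E_\kappa^{(v_0)}$, where the coefficient of $E_\kappa^{(v_0)}$ at an ideal $\mathfrak b$ is that of $E_\kappa$ at $\mathfrak b/v_0$.

By the formulas of Ozawa and Fretwell--Roberts (\cite{Oza17}, \cite[\S3]{FrRo24}), the constant terms of~$E'$ at all the cusps are $\lambda$-integral multiples of
\[
L(1-\kappa,\eta)\prod_{v\mid\ga}\big(\eta(v)q_v^\kappa-1\big).
\]
By~\eqref{kummer} they are divisible by~$\varpi$. In particular $E'$ is integral, by the $q$-expansion principle.

We claim that, for suitable~$\kappa$, there is an integral form $E''$ whose constant terms are those of $E'$ divided by~$\varpi$, and on which $\prod_vK_0(v^{v(\f\ga)})$ acts by $\eta(d)$. Integral forms with this transformation law are the sections of $\omega^\kappa$ on which a finite group $\Delta$ acts by a fixed character. Here $\omega$ is the ample Hodge bundle on the minimal compactification $X^*/\OO$ of a Hilbert moduli scheme of level prime to~$l$ (\cite{Cha90}). These sections define a coherent sheaf $\mathcal F_\kappa$ on $X^*/\Delta$. Their analogues on the cusps define a sheaf~$\mathcal G_\kappa$.

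The constant term map $\mathcal F_\kappa\to\mathcal G_\kappa$ is surjective, since after completion along the cusps it is split by the constant $q$-expansions. Increasing $\kappa$ by $|\Delta|$ twists this map by an ample line bundle on $X^*/\Delta$, namely the norm of~$\omega$. By Serre's vanishing theorem, the map is surjective on global sections when $\kappa=k+n(l-1)|\Delta|$ with $n$ large. This proves the claim.

Now $E'-\varpi E''$ is a cusp form congruent to~$E'$. The Deligne--Serre lemma (\cite[Lem.~6.11]{DeSe74}) gives a cuspidal eigenform of weight~$\kappa$ and level~$\f\ga$ from which $\mathbf 1\oplus\psi$ arises. Its Nebentypus $\varepsilon$ is congruent to~$\eta$ and agrees with~$\eta$ on all the groups~$\OO_v^\times$. Its $T_v$-eigenvalues for $v\mid l$ are congruent to~$1$, so it is ordinary.

An ordinary cuspidal eigenform lies in a Hida family, whose members in all weights $\ge2$ are classical (\cite{Hid88,Wil88}). As $k\equiv\kappa\pmod{l-1}$, we obtain a cuspidal eigenform of weight~$k$, level $\f\ga l$ and Nebentypus~$\varepsilon$, giving rise to $\mathbf 1\oplus\psi$, with $U_v\equiv1\pmod\lambda$ for all $v\mid l$. If it were new at some $v\mid l$, we would have $U_v^2=\varepsilon(v)q_v^{k-2}$. This would force $k=2$ and $\eta(v)=1$, which is excluded. So the associated newform has level dividing~$\f\ga$, and it has the required local components.
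\end{proof}

\subsection{Proof of Theorem~\ref{main}}
It remains to show that \eqref{loc} and~\eqref{glob} are sufficient. Twist the form of Proposition~\ref{first} by~$\eta_1$. We obtain a newform $\pi$ giving rise to~$\rb$, which is of type $(\eta_1,\eta_2)$ everywhere, except that at~$v_0$ it may be the Steinberg representation twisted by a character equal to $\eta_1$ on~$\OO_{v_0}^\times$.

The conductor of~$\pi$ agrees with~$\n$ at every $v$ with $e_v=0$. This is clear for $v\ne v_0$. If $e_{v_0}=0$, then $v_0$ divides $\f_1\f_2$, because it divides~$\n$. As $\eta$ is unramified at~$v_0$, the exponents of $\f_1$ and $\f_2$ there are equal to some $f\ge1$, and both possible local components have conductor exponent~$2f$.

We now treat the places with $e_v>0$ one at a time. At each step we replace $\pi$ by a newform of the same weight, giving rise to~$\rb$, with the same type at all other finite places and the same central character on~$\OO_v^\times$. When we apply Proposition~\ref{carayol}, the set $\Sigma$ contains all the discrete series places of~$\pi$ other than~$v$, and we use the standard pairs away from~$v$. Its extra hypothesis for $M_2(\q)$ holds, since $\pi$ is unramified and $\psi$ is ramified above~$l$.

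\emph{Kind} (a). If $\pi_v$ is already Steinberg, there is nothing to do. Otherwise it is unramified. The congruence in~(a) says that $\psi(\Frob_v)=q_v^{\pm1}$, that is, $t_v^2\equiv(1+q_v)^2s_v$. We apply Theorem~\ref{raising}.

\emph{Kinds} (b) \emph{and} (c). Let $c$ be the maximum of~$1$ and the conductor exponent of~$\eta$ at~$v$. Then $\pi_v$ contains the character $\eta_1(\det g)\eta(d)$ of $K_0(v^c)$. As $q_v\equiv1\pmod l$, there is a character $\xi$ of $\OO_v^\times$ of order~$l$. The character $\xi(\det g)\xi(d)^{-2}$ of $K_0(v^c)$ is trivial on the centre, so we may apply Proposition~\ref{carayol} to it, with $v\notin\Sigma$. Since $\eta\xi^{-2}$ has conductor exactly~$v^c$, the resulting form is of type $(\eta_1\xi,\eta_2\xi^{-1})$ at~$v$. Its conductor exponent is $\max(f_1,1)+\max(f_2,1)$, as required.

\emph{Kind} (d). As for kind~(a), we first make $\pi_v$ an unramified twist of the Steinberg representation. We then take $v\in\Sigma$, so that $\tau_v$ is trivial. The group $U_v$ maps onto $\FF_{q_v^2}^\times$, which has a character $\xi$ of order~$l$. This character is trivial on $\FF_{q_v}^\times$ and differs from~$\xi^{q_v}$. Proposition~\ref{carayol} gives a form whose component at~$v$ is supercuspidal of depth zero, hence of conductor exponent~$2$.

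We end with a newform of parallel weight~$k$ and level~$\n$ giving rise to~$\rb$. Its Nebentypus differs from $\eta_1\eta_2$ by an everywhere unramified character of $l$-power order. We remove this character by a twist, as in the proof of Theorem~\ref{raising}. This proves Theorem~\ref{main}. \qed

\subsection{Final remarks}
Two cases are left open. The first is that of the twists of $\mathbf 1\oplus\chi_l$. There all the operators $\Theta_w$ lie in~$\m$, and the results of Ribet and Yoo show that the answer has a different shape, already over~$\q$. The second is $l=2$, for which auxiliary places do not exist.

Since the Corollary contains Conjecture~3.2 of~\cite{BiMe16}, the logarithmic lower bound for the degrees of coefficient fields in \cite[Thm.~4.2]{BiMe16} holds unconditionally. Our results do not improve the order of magnitude of that bound.

\end{document}
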